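\documentclass[reqno,a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\mc}{\mathcal}
\newcommand{\dd}{\,\mathrm d}

\title{On intrinsic ergodicity and equilibrium states of random substitution subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study measures of maximal entropy and equilibrium states for random substitution subshifts, without the recognisability hypothesis of earlier work.
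We prove that the subshift of every primitive compatible random substitution is intrinsically ergodic. This includes the random Fibonacci and random period doubling substitutions.
More generally, every H\"older potential on such a subshift, or on any of its subshift factors, has exactly one equilibrium state.
For geometrically compatible random substitutions, which include all those of constant length, we bound the number of ergodic equilibrium states by a combinatorial quantity that never exceeds the size of the alphabet.
In the primitive case on $d\geq2$ letters there are at most $d-1$ of them, and this is sharp. Each has full support and is a limit of weighted distributions on inflation words, which gives a necessary and sufficient condition for uniqueness.
\end{abstract}

\maketitle

\section{Introduction}

The topological entropy of a subshift is the exponential growth rate of the number of words in its language. It is also the largest entropy of an invariant probability measure, and the subshift is called \emph{intrinsically ergodic} if only one measure attains this value. In that case, almost all long words in the language have nearly the same statistics. Weighting words by a potential leads to the more general notion of an \emph{equilibrium state}, and the coexistence of several equilibrium states models a phase transition. The classical route to uniqueness is the specification property of Bowen \cite{bowen}, or one of its weakenings, such as that of Climenhaga and Thompson \cite{climenhaga-thompson}.

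A random substitution replaces each letter of a word, independently, by one of finitely many prescribed words. Godr\`eche and Luck \cite{godreche-luck} proposed the random Fibonacci substitution as a model of a quasicrystal with positive entropy, and the general theory of the associated subshifts was begun by Rust and Spindeler \cite{rust-spindeler}. Their topological entropy is now understood in considerable generality. Under primitivity, it equals the growth rate of the number of inflation words. This was proved by Gohlke \cite{gohlke} for \emph{compatible} random substitutions and by Mitchell \cite{mitchell} for those of \emph{constant length}. Gohlke and Mitchell \cite{gohlke-mitchell} extended it to the tiling flows of \emph{geometrically compatible} random substitutions, a class containing both of these.

Much less is known about the measures that carry this entropy. The question of intrinsic ergodicity was raised by Gohlke and Spindeler \cite{gohlke-spindeler}. It is a delicate one, since the Dyck shift, which has two ergodic measures of maximal entropy \cite{krieger}, is the subshift of a primitive random substitution. Gohlke, Mitchell, Rust and Samuel \cite{MT-entropy} proved uniqueness for a class of constant length random substitutions, and showed that the specification properties above fail for this class. The strongest result so far is due to Gohlke and Mitchell \cite{gohlke-mitchell}, who treated primitive geometrically compatible random substitutions. They characterised intrinsic ergodicity in terms of a Markov chain and gave an example where it fails. Both \cite{MT-entropy} and \cite{gohlke-mitchell} assume for these results that the random substitution is \emph{recognisable}, meaning that every sequence in the subshift splits into inflation words in only one way. This excludes the two basic examples of the theory, the random Fibonacci and random period doubling substitutions. As far as we know, intrinsic ergodicity was open for both.

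In Theorem~\ref{THM:compatible}, we prove that \emph{every} primitive compatible random substitution gives rise to an intrinsically ergodic subshift. The same theorem gives uniqueness of the equilibrium state for all H\"older potentials, and for all subshift factors. It is a special case of Theorem~\ref{THM:count}, which applies to every geometrically compatible random substitution, primitive or not, and bounds the number of ergodic equilibrium states. In particular, uniqueness holds as soon as there is a level at which any two inflation words have a letter in common. It also holds for every primitive geometrically compatible random substitution on two letters. Theorem~\ref{THM:count} can be viewed as a positive entropy counterpart of the fact that a Bratteli--Vershik system of rank $d$ has at most $d$ ergodic probability measures; see \cite{BKMS}.

The obstacle to removing recognisability is that one sequence may have many decompositions into inflation words, and different choices in the substitution may produce the same word. We never try to recover a decomposition. Instead, we first show that the words which are typical for a given ergodic equilibrium state make up a fixed positive proportion of the inflation words of some type. We then show that a positive proportion at one level forces a proportion close to one at a lower level. Thus, at every large level, each ergodic equilibrium state takes up almost all inflation words of some type, and there are only finitely many types.

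In Section~\ref{S:limits}, we identify the equilibrium states in the primitive case. They have full support, and the ergodic ones are limits of explicit distributions on inflation words. This yields a criterion for uniqueness that does not require recognisability. In Section~\ref{S:coexistence}, we show that our bounds are attained on alphabets of every size.

\section{Random substitution subshifts}\label{S:prelim}

\subsection{Notation}

Words over a finite alphabet $\mc A$ are allowed to be empty. The length of a word $u$ is $|u|$, and $|u|_w$ is the number of occurrences of a non-empty word $w$ in $u$. For sets of words $U$ and $V$, we put $UV=\{uv : u\in U,\ v\in V\}$. A set of words is \emph{factorial} if it contains every subword of each of its elements.

The shift map on $\mc A^{\Z}$ is denoted by $S$, and $x_{[i,j]}=x_i\cdots x_j$. The language $\mc L(X)$ of a subshift $X$ consists of all words that occur in its elements, including the empty word, and $\mc L^n(X)$ is the set of those of length $n$. We write $[u]=\{x\in X : x_{[0,|u|-1]}=u\}$. Measures are Borel probability measures, and they converge in the weak$^*$ topology.

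\subsection{Random substitutions and their subshifts}

The probabilities attached to a random substitution have no influence on its subshift, so we leave them out of the definition.

\begin{definition}
A \emph{random substitution} $\vartheta$ on $\mc A$ assigns to each letter $a$ a finite non-empty set $\vartheta(a)$ of non-empty words, the \emph{realisations} of $\vartheta(a)$. We extend it to words by $\vartheta(u_1\cdots u_n)=\vartheta(u_1)\cdots\vartheta(u_n)$ and to sets of words by taking unions. This defines the powers $\vartheta^m$, with $\vartheta^0(u)=\{u\}$. A word is \emph{legal} if it is a subword of an element of $\vartheta^m(a)$ for some $m\geq1$ and $a\in\mc A$. The subshift $X_\vartheta$ consists of the sequences in $\mc A^{\Z}$ all of whose subwords are legal.
\end{definition}

We always assume that $X_\vartheta$ is non-empty. We write $\mc A_\vartheta$ for the set of letters that occur in $X_\vartheta$, and $\mc I_m=\bigcup_{a\in\mc A_\vartheta}\vartheta^m(a)$ for the set of \emph{inflation words of level $m$}. The following facts are standard.

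\begin{lemma}\label{LEM:desub}
Let $m\geq0$. If $v\in\mc L(X_\vartheta)$, then $\vartheta^m(v)\subseteq\mc L(X_\vartheta)$. Moreover, every $x\in X_\vartheta$ is a shift of a concatenation $\cdots w^{-1}w^0w^1\cdots$, where $w^i\in\vartheta^m(v_i)$ for some $(v_i)_{i\in\Z}\in X_\vartheta$.
\end{lemma}

\begin{proof}
Realisations of legal words are legal. Applying $\vartheta^m$ to an element of $X_\vartheta$ that contains $v$ therefore gives the first claim. For large $N$, the word $x_{[-N,N]}$ occurs in an element of $\vartheta^k(a)$ for some letter $a$ and some $k>m$. Hence it occurs in an element of $\vartheta^m(v)$ for a legal word $v$. A diagonal argument as $N\to\infty$ gives the second claim.
\end{proof}

\subsection{Primitivity and compatibility conditions}

\begin{definition}
A random substitution $\vartheta$ is called
\begin{itemize}
\item \emph{primitive} if there is $t\in\N$ such that, for all $a,b\in\mc A$, some element of $\vartheta^t(b)$ contains $a$;
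\item \emph{compatible} if $|u|_b=|v|_b$ for all $a,b\in\mc A$ and $u,v\in\vartheta(a)$;
\item of \emph{constant length} $\ell\geq2$ if all realisations of all letters have length $\ell$;
\item \emph{geometrically compatible} if there are $\lambda>1$ and $L\colon\mc A\to(0,\infty)$ such that $L(v)=\lambda L(a)$ for all $a\in\mc A$ and $v\in\vartheta(a)$, where $L(v_1\cdots v_n)=L(v_1)+\dots+L(v_n)$.
\end{itemize}
We say that $\vartheta$ has \emph{well-defined lengths} if, for all $m$ and $a$, the words in $\vartheta^m(a)$ have equal length.
\end{definition}

Geometric compatibility was introduced in \cite{MT-entropy}. Constant length random substitutions are geometrically compatible, with $L=1$ and $\lambda=\ell$. So are primitive compatible ones, with $L$ a left Perron--Frobenius eigenvector of the substitution matrix. Both of these classes have well-defined lengths. Under primitivity, Lemma~\ref{LEM:desub} gives $\mc A_\vartheta=\mc A$.

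If $\vartheta$ is geometrically compatible, then $L(w)=\lambda^mL(a)$ for all $w\in\vartheta^m(a)$. With $\kappa=\max_aL(a)/\min_aL(a)$, it follows that
\begin{equation}\label{EQ:lengths}
\kappa^{-1}\lambda^m\leq|w|\leq\kappa\lambda^m\qquad\text{for all }w\in\mc I_m.
\end{equation}

\subsection{Equilibrium states}

Let $Y$ be a subshift and let $\varphi\colon Y\to\R$ be continuous. We write $\varphi_n=\sum_{i=0}^{n-1}\varphi\circ S^i$, and for $z\in\mc L(Y)$ we put $\Phi(z)=\max_{y\in[z]}\varphi_{|z|}(y)$. In particular, $\Phi$ vanishes on the empty word. The \emph{pressure} of $\varphi$ is
\begin{equation}\label{EQ:pressure}
P(\varphi)=\lim_{n\to\infty}\frac1n\log\sum_{z\in\mc L^n(Y)}e^{\Phi(z)}=\max_\mu\Big(h(\mu)+\int\varphi\dd\mu\Big),
\end{equation}
where $\mu$ ranges over the invariant measures on $Y$ and $h(\mu)$ is the entropy of $\mu$. A measure that attains the maximum is an \emph{equilibrium state}. For $\varphi=0$, these are the measures of maximal entropy.

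We use the following classical facts; see \cite[Chapters 8 and 9]{walters}. The entropy is upper semi-continuous on the invariant measures of a subshift. The equilibrium states form a non-empty compact convex set, and almost all ergodic components of an equilibrium state are equilibrium states. So the equilibrium state is unique if only one ergodic equilibrium state exists.

\begin{definition}
A continuous function $\varphi\colon Y\to\R$ is a \emph{Bowen potential} if there is $V\geq0$ such that $|\varphi_n(y)-\varphi_n(y')|\leq V$ whenever $y_{[0,n-1]}=y'_{[0,n-1]}$.
\end{definition}

Every H\"older continuous function is a Bowen potential.

\section{Intrinsic ergodicity}\label{S:main}

\subsection{The number of equilibrium states}

Primitive deterministic substitutions give rise to uniquely ergodic subshifts, whereas random substitution subshifts typically carry uncountably many ergodic measures \cite{gohlke-spindeler}. Our main result is that, under compatibility, maximising the entropy always singles out one of them.

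\begin{theorem}\label{THM:compatible}
Let $\vartheta$ be a primitive compatible random substitution, and let $Y$ be $X_\vartheta$ or any subshift factor of $X_\vartheta$. Then every Bowen potential on $Y$ has exactly one equilibrium state. In particular, $Y$ is intrinsically ergodic.
\end{theorem}

\begin{example}\label{EX:fib}
The random Fibonacci substitution $a\mapsto\{ab,ba\}$, $b\mapsto\{a\}$ and the random period doubling substitution $a\mapsto\{ab,ba\}$, $b\mapsto\{aa\}$ are primitive and compatible. Neither is recognisable; compare \cite{MT-entropy,gohlke-mitchell}. By Theorem~\ref{THM:compatible}, both subshifts are intrinsically ergodic, as are all of their subshift factors.
\end{example}

Without compatibility, uniqueness can fail \cite{gohlke-mitchell}. The extent of this failure is controlled by the following quantity.

\begin{definition}
Call two words \emph{disjoint} if no letter occurs in both. For $t\geq0$, let $r_t$ be the largest number of pairwise disjoint words in $\mc I_t$. We set $r(\vartheta)=\min_{t\geq0}r_t$.
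\end{definition}

Clearly $1\leq r(\vartheta)\leq\#\mc A$. To treat factors at the same time, we call a subshift $Y$ \emph{admissible} for $\vartheta$ if either $Y=X_\vartheta$, or $\vartheta$ has well-defined lengths and $Y$ is a factor of $X_\vartheta$.

\begin{theorem}\label{THM:count}
Let $\vartheta$ be a geometrically compatible random substitution, let $Y$ be admissible for $\vartheta$, and let $\varphi$ be a Bowen potential on $Y$. Then $\varphi$ has at most $r(\vartheta)$ ergodic equilibrium states. If $\vartheta$ is primitive and $\#\mc A\geq2$, then their number is also at most $\#\mc A-1$.
\end{theorem}

If $\vartheta$ is primitive and compatible, then for some $t$ every word in $\mc I_t$ contains every letter. Hence $r(\vartheta)=1$, and Theorem~\ref{THM:compatible} follows from Theorem~\ref{THM:count}. We also obtain the following.

\begin{corollary}\label{COR:unique}
Let $\vartheta$ be geometrically compatible. Suppose that either any two inflation words of some fixed level have a letter in common, or $\vartheta$ is primitive and $\#\mc A=2$. Then every Bowen potential on $X_\vartheta$ has exactly one equilibrium state.
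\end{corollary}

\begin{example}
The topological entropies of the non-compatible random substitutions
\[
a\mapsto\{aa,ab\},\ b\mapsto\{ba\}\qquad\text{and}\qquad a\mapsto\{aa,bb\},\ b\mapsto\{aa\}
\]
were computed in \cite[Section 4]{mitchell}. For the first, every realisation contains $a$, so $r(\vartheta)=1$. For the second, $\mc I_t$ contains both $a^{2^t}$ and $b^{2^t}$, so $r(\vartheta)=2$, but the second condition in Corollary~\ref{COR:unique} applies. Both subshifts are intrinsically ergodic.
\end{example}

Theorem~\ref{THM:count} also covers the tiling flow studied in \cite{gohlke-mitchell}, which is the suspension of $X_\vartheta$ under the roof function $x\mapsto L(x_0)$. If this flow has topological entropy $g$, then by Abramov's formula its measures of maximal entropy correspond to the equilibrium states of the potential $x\mapsto-gL(x_0)$.

\subsection{Weights of inflation words}\label{SS:weights}

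For the rest of Section~\ref{S:main} and in Section~\ref{S:limits}, we fix $\vartheta$, $Y$ and $\varphi$ as in Theorem~\ref{THM:count}. We write $X=X_\vartheta$ and $d=\#\mc A$, and we let $\mc B$ be the alphabet of $Y$. Subtracting a constant from $\varphi$ does not change its equilibrium states, so \emph{we assume that $P(\varphi)=0$}.

Let $\pi\colon X\to Y$ be the factor map, which we take to be the identity if $Y=X$. It is a sliding block code \cite{lind-marcus}. After composing with a power of $S$, we may assume that $\pi(x)_i$ depends only on $x_{[i,i+\rho]}$ for some $\rho\geq0$, with $\rho=0$ for the identity. Every $w\in\mc L(X)$ then has an image $\pi(w)\in\mc L(Y)$ of length $\max\{|w|-\rho,0\}$. A reader interested only in $X_\vartheta$ can ignore $\pi$ throughout.

For a finite set $U$ of words over $\mc A$, we define its \emph{weight} by
\[
Z(U)=\sum_{z\in\pi(U\cap\mc L(X))}e^{\Phi(z)}.
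\]
Each word $z$ is counted once, however many times it arises. The weight is monotone and subadditive, and it is additive on subsets of $\mc L(X)$ whose images under $\pi$ are disjoint.

\begin{lemma}\label{LEM:weights}
There is $C\geq1$ such that the following hold for all finite sets of words $U_1,\dots,U_q$.
\begin{enumerate}
\item $Z(U_1\cdots U_q)\leq C^{q-1}Z(U_1)\cdots Z(U_q)$.
\item If $U_1\cdots U_q\subseteq\mc L(X)$ and each of $U_1,\dots,U_{q-1}$ is contained in a set of the form $\vartheta^m(a)$, where $m$ and $a$ may depend on the index, then $Z(U_1\cdots U_q)\geq C^{1-q}Z(U_1)\cdots Z(U_q)$.
\end{enumerate}
Moreover, the set $\mc L_{\leq N}$ of words in $\mc L(X)$ of length at most $N$ satisfies $Z(\mc L_{\leq N})\leq e^{o(N)}$.
\end{lemma}

\begin{proof}
By induction, it suffices to treat $q=2$. If $uv\in\mc L(X)$, then $\pi(uv)=\pi(u)\,z\,\pi(v)$ for a word $z$ of length at most $\rho$. The Bowen property gives
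\begin{equation}\label{EQ:quasi}
\big|\Phi(\pi(uv))-\Phi(\pi(u))-\Phi(\pi(v))\big|\leq2V+\rho\|\varphi\|_\infty.
\end{equation}
There are at most $(\#\mc B+1)^\rho$ choices for $z$, so (1) holds with $C=(\#\mc B+1)^\rho e^{2V+\rho\|\varphi\|_\infty}$.

For (2), let $U_1\subseteq\vartheta^m(a)$. By \eqref{EQ:quasi}, it is enough to show that $\pi(uv)$ determines $\pi(u)$ and $\pi(v)$ for $u\in U_1$ and $v\in U_2$. If $\pi$ is the identity, then $u$ is the only prefix of $uv$ with $L(u)=\lambda^mL(a)$. Otherwise, all words in $U_1$ have the same length $n$. Then $\pi(u)$ is the prefix of $\pi(uv)$ of length $\max\{n-\rho,0\}$, and $\pi(v)$ is the (possibly empty) part of $\pi(uv)$ beyond position $n$.

The last claim follows from \eqref{EQ:pressure} and $P(\varphi)=0$.
\end{proof}

\begin{definition}\label{DEF:P}
For $m\geq0$ and $a\in\mc A_\vartheta$, let $\PP_{m,a}$ be the probability distribution on $\pi(\vartheta^m(a))$ that gives the word $z$ the mass $e^{\Phi(z)}/Z(\vartheta^m(a))$.
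\end{definition}

For a set $G$ of words over $\mc B$, we write $G^c$ for its complement and $\widetilde G=\{w\in\mc L(X):\pi(w)\in G\}$. Thus
\[
Z(\vartheta^m(a)\cap\widetilde G)=\PP_{m,a}(G)\,Z(\vartheta^m(a))\quad\text{and}\quad Z(\vartheta^m(a)\setminus\widetilde G)=\PP_{m,a}(G^c)\,Z(\vartheta^m(a)).
\]
If $G$ is factorial, then so is $\widetilde G$.

\subsection{Two estimates}

The first estimate says that words which are typical for an ergodic equilibrium state have a definite share of the weight at level $m$. What matters is that this share does not depend on $m$ or on the notion of typicality. It plays the role of the lower bound for sets of positive measure in \cite{bowen,climenhaga-thompson}. The counting of words by their inflation structure follows \cite{gohlke,mitchell}.

\begin{prop}\label{PROP:proportion}
Let $\eta=(4dC^2)^{-2}$. Let $\mu$ be an ergodic equilibrium state, let $G$ be a factorial set of words over $\mc B$, let $m\geq0$, and put $T=\lfloor\kappa\lambda^m\rfloor$. If the set $E=\{y\in Y:y_{[-T,T]}\in G\}$ satisfies
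\[
\mu(E)>1-\frac1{4\kappa^2},
\]
then $\PP_{m,a}(G)\geq\eta$ for some $a\in\mc A_\vartheta$.
\end{prop}

\begin{proof}
Suppose that $\PP_{m,a}(G)<\eta$ for all $a\in\mc A_\vartheta$. For $N\in\N$, let $Y_N$ be the set of $y\in Y$ such that $S^py\notin E$ for at most $N/(4\kappa^2)$ values of $p\in\{0,\dots,N+\rho-1\}$. Let $\mc W_N=\{y_{[0,N-1]}:y\in Y_N\}$. We estimate the sum of $e^{\Phi}$ over $\mc W_N$ in two ways as $N\to\infty$, with $m$ fixed.

By Birkhoff's ergodic theorem, $\mu(Y_N)\to1$. We have $h(\mu)+\int\varphi\dd\mu=0$, so the Shannon--McMillan--Breiman and Birkhoff theorems show that, for $\mu$-almost every $y$,
\[
\Phi(y_{[0,N-1]})\geq\varphi_N(y)=\log\mu([y_{[0,N-1]}])+o(N).
\]
Hence, for every $\gamma>0$ and all large $N$, the cylinders of the words $z\in\mc W_N$ with $e^{\Phi(z)}\geq e^{-\gamma N}\mu([z])$ have total measure at least $1/2$. It follows that
\begin{equation}\label{EQ:lower}
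\sum_{z\in\mc W_N}e^{\Phi(z)}\geq e^{-o(N)}.
\end{equation}

For the upper bound, let $N\geq4T$ and $y\in Y_N$, and choose $x\in X$ with $\pi(x)=y$. By \eqref{EQ:lengths}, all words in $\mc I_m$ have length between $T/\kappa^2$ and $T$. By Lemma~\ref{LEM:desub}, we can write
\begin{equation}\label{EQ:parse}
x_{[0,N+\rho-1]}=u\,w^1\cdots w^q\,u',
\end{equation}
where $u,u'\in\mc L_{\leq T}$, $w^i\in\vartheta^m(v_i)$ and $v=v_1\cdots v_q\in\mc L(X)$. Comparing lengths gives
\begin{equation}\label{EQ:q}
\frac N{2T}\leq q\leq\frac{\kappa^2(N+\rho)}T.
\end{equation}
If $w^i$ covers a position $p$ with $S^py\in E$, then $\pi(w^i)$ is a subword of $y_{[p-T,p+T]}$, and so $w^i\in\widetilde G$. The words $w^i$ outside $\widetilde G$ therefore cover at most $N/(4\kappa^2)$ positions in total. Each has length at least $T/\kappa^2$, so there are at most $N/(4T)\leq q/2$ of them.

Consequently, every word in $\mc W_N$ is the image under $\pi$ of a word of $\mc L(X)$ lying in a set
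\[
\mc L_{\leq T}\,W_1\cdots W_q\,\mc L_{\leq T},\qquad W_i=\begin{cases}\vartheta^m(v_i)\cap\widetilde G&\text{if }i\in I,\\ \vartheta^m(v_i)&\text{if }i\notin I,\end{cases}
\]
where $q$ satisfies \eqref{EQ:q}, $v\in\mc L^q(X)$, and $I\subseteq\{1,\dots,q\}$ has at least $q/2$ elements. By parts (1) and (2) of Lemma~\ref{LEM:weights}, the weight of this set is at most
\[
C^{q+1}Z(\mc L_{\leq T})^2\,\eta^{q/2}\prod_{i=1}^qZ(\vartheta^m(v_i))\leq C^{2q}Z(\mc L_{\leq T})^2\,\eta^{q/2}\,Z(\vartheta^m(v)).
\]
The words in $\vartheta^m(v)$ belong to $\mc L(X)$ and have length at most $qT\leq\kappa^2(N+\rho)$. Hence $Z(\vartheta^m(v))\leq e^{o(N)}$, uniformly in $q$ and $v$. Given $q$, there are at most $(2d)^q$ choices of $v$ and $I$. Thus
\[
\sum_{z\in\mc W_N}e^{\Phi(z)}\leq e^{o(N)}\sum_{q\geq N/(2T)}\big(2dC^2\sqrt\eta\big)^q=e^{o(N)}\sum_{q\geq N/(2T)}2^{-q}.
\]
The right hand side decays exponentially in $N$, which contradicts \eqref{EQ:lower}.
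\end{proof}

The second estimate turns a positive proportion into a proportion close to one. It rests on exchanging inflation words of the same type, an operation used under the name of a shuffle in \cite{FRS,gohlke-mitchell}; for exchanges of words and measures of maximal entropy in general subshifts, see \cite{GRP}. Without recognisability, the place where an exchange was made cannot in general be read off from the result. We get around this by making exchanges only immediately after the \emph{first} inflation word of some level. The geometric position of such a place takes at most $d$ values for each level.

\begin{prop}\label{PROP:amplify}
Fix $s\in\N$ with $\lambda^s>2\kappa^2$. For every factorial set $G$ of words over $\mc B$, all $j\geq0$ and $k\geq1$, and all $a\in\mc A_\vartheta$,
\[
\PP_{j+ks,a}(G)\cdot\min_{c\in\mc A_\vartheta}\PP_{j,c}(G^c)\leq\frac{d^2C^4}k.
\]
\end{prop}

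\begin{proof}
Write $m=j+ks$, $p=\PP_{m,a}(G)$ and $\varepsilon=\min_c\PP_{j,c}(G^c)$. Let $i\in\{0,s,\dots,(k-1)s\}$. For $b,c\in\mc A_\vartheta$, let $R_{i,b,c}$ be the finite set of words $u$ such that $\vartheta^{j+i}(b)\,\vartheta^j(c)\,\{u\}\subseteq\vartheta^m(a)$. We claim that
\begin{equation}\label{EQ:anchor}
\vartheta^m(a)=\bigcup_{b,c\in\mc A_\vartheta}\vartheta^{j+i}(b)\,\vartheta^j(c)\,R_{i,b,c}.
\end{equation}
Indeed, every word in $\vartheta^{ks-i}(a)$ has length at least $\lambda^s/\kappa>1$. So each $w\in\vartheta^m(a)$ lies in $\vartheta^{j+i}(b)\vartheta^{j+i}(v)$, where $b$ is a letter, $v$ is non-empty and $bv\in\vartheta^{ks-i}(a)$. Hence $w\in\vartheta^{j+i}(b)\vartheta^j(c)\vartheta^j(v')$, where $c$ is a letter and $cv'\in\vartheta^i(v)$. This whole product is contained in $\vartheta^m(a)$, so $\vartheta^j(v')\subseteq R_{i,b,c}$. This proves \eqref{EQ:anchor}.

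Since $\widetilde G$ is factorial, every prefix of a word in $\widetilde G$ lies in $\widetilde G$. By \eqref{EQ:anchor} and Lemma~\ref{LEM:weights}(1), there are therefore letters $b,c$, depending on $i$, such that
\[
C^2\,Z(\vartheta^{j+i}(b)\cap\widetilde G)\,Z(\vartheta^j(c))\,Z(R_{i,b,c})\geq\frac p{d^2}\,Z(\vartheta^m(a)).
\]
For these letters, put
\[
U_i=\big(\vartheta^{j+i}(b)\cap\widetilde G\big)\big(\vartheta^j(c)\setminus\widetilde G\big)R_{i,b,c}\subseteq\vartheta^m(a).
\]
We have $Z(\vartheta^j(c)\setminus\widetilde G)\geq\varepsilon Z(\vartheta^j(c))$, so Lemma~\ref{LEM:weights}(2) gives
\begin{equation}\label{EQ:Ui}
Z(U_i)\geq\frac{p\varepsilon}{d^2C^4}\,Z(\vartheta^m(a)).
\end{equation}

The $k$ sets $\pi(U_i)$ are pairwise disjoint. To see this, let $w\in U_i$ and $w'\in U_{i'}$ with $i'\geq i+s$. By \eqref{EQ:lengths}, $w$ has a prefix outside $\widetilde G$ of some length $n\leq2\kappa\lambda^{j+i}$. On the other hand, $w'$ has a prefix in $\widetilde G$ of length at least $\kappa^{-1}\lambda^{j+i'}>2\kappa\lambda^{j+i}$, so its prefix of length $n$ lies in $\widetilde G$. The prefixes of length $n$ of $w$ and $w'$ thus have different images under $\pi$, and so $\pi(w)\neq\pi(w')$.

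It follows that $\sum_iZ(U_i)\leq Z(\vartheta^m(a))$. Together with \eqref{EQ:Ui}, this completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{THM:count}}

For an invariant measure $\mu$ on $Y$, $n\in\N$ and $\Delta\geq0$, let $G_\mu(n,\Delta)$ be the set of words $z$ over $\mc B$ such that
\[
\big|\,|u|_w-\mu([w])\,|u|\,\big|\leq\Delta
\]
for every subword $u$ of $z$ and every word $w$ with $1\leq|w|\leq n$. This set is factorial.

\begin{prop}\label{PROP:represent}
For every ergodic equilibrium state $\mu$, there is a sequence of letters $b_m\in\mc A_\vartheta$ such that, for all $n\in\N$ and $\varepsilon>0$,
\[
\lim_{m\to\infty}\PP_{m,b_m}\big(G_\mu(n,\varepsilon\lambda^m)\big)=1.
\]
\end{prop}

\begin{proof}
Fix $n$, $\varepsilon$ and $k$. For a word $w$ and $y\in Y$, define $\sigma\colon\Z\to\R$ by $\sigma(0)=0$ and $\sigma(p+1)-\sigma(p)=\mathbf 1_{[w]}(S^py)-\mu([w])$. If $u=y_{[p,p'-1]}$, then $|u|_w-\mu([w])|u|$ differs from $\sigma(p')-\sigma(p)$ by at most $|w|$. By the ergodic theorem for $S$ and $S^{-1}$, we have $\sigma(p)=o(|p|)$ almost surely. Hence, for every $\delta>0$,
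\begin{equation}\label{EQ:typical}
\lim_{T\to\infty}\mu\big(\{y:y_{[-T,T]}\in G_\mu(n,\delta T)\}\big)=1.
\end{equation}

Let $G=G_\mu(n,\varepsilon\lambda^j)$. By \eqref{EQ:typical} with $\delta=\varepsilon\kappa^{-1}\lambda^{-ks}$, the hypothesis of Proposition~\ref{PROP:proportion} holds at level $m=j+ks$ for all large $j$. So $\PP_{j+ks,a}(G)\geq\eta$ for some $a$, and Proposition~\ref{PROP:amplify} gives $\min_c\PP_{j,c}(G^c)\leq d^2C^4/(\eta k)$. Since $k$ was arbitrary,
\[
\lim_{j\to\infty}\ \max_{c\in\mc A_\vartheta}\PP_{j,c}\big(G_\mu(n,\varepsilon\lambda^j)\big)=1.
\]
We can therefore choose integers $n_m\to\infty$, growing slowly enough, and letters $b_m$ such that $\PP_{m,b_m}(G_\mu(n_m,\lambda^m/n_m))\to1$. These letters have the required property.
\end{proof}

Let $K\geq1$ and $b\in\mc A_\vartheta$. We call a word $v\in\vartheta^t(b)$ \emph{$K$-heavy at level $m$} if
\[
Z(\vartheta^m(v))\geq K^{-1}Z(\vartheta^{m+t}(b)).
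\]
The set $\vartheta^{m+t}(b)$ is the union of the sets $\vartheta^m(v)$ over $v\in\vartheta^t(b)$. Hence, with $K_t=\max_b\#\vartheta^t(b)$, every $\vartheta^t(b)$ contains a $K_t$-heavy word at every level. We write $\ell_t$ for the largest length of a word in $\mc I_t$.

\begin{lemma}\label{LEM:heavy}
Let $\mu_1,\dots,\mu_q$ be distinct ergodic equilibrium states, and let $t\geq0$ and $K\geq1$. For all large $m$, there are letters $b^1,\dots,b^q\in\mc A_\vartheta$ with the following property. If $i\neq i'$, and $v\in\vartheta^t(b^i)$ and $v'\in\vartheta^t(b^{i'})$ are $K$-heavy at level $m$, then $v$ and $v'$ are disjoint.
\end{lemma}

\begin{proof}
Choose $n\in\N$ and $\gamma>0$ such that any two of the measures differ by at least $\gamma$ on the cylinder of some word of length at most $n$. Put $\varepsilon=\gamma/(4\kappa)$ and $G_i=G_{\mu_i}(n,\varepsilon\lambda^m)$. A word $z$ that lies in two of the sets $G_i$ satisfies $\gamma|z|\leq2\varepsilon\lambda^m$, that is, $|z|\leq\lambda^m/(2\kappa)$. By \eqref{EQ:lengths}, for large $m$ no word in $\pi(\mc I_m)$ is this short. So, for each letter $c\in\mc A_\vartheta$, there is at most one $i$ with $\PP_{m,c}(G_i)>1/2$.

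By Proposition~\ref{PROP:represent} at level $m+t$, for large $m$ there are letters $b^i$ such that
\[
\PP_{m+t,b^i}(G_i^c)<\frac1{2KC^{2\ell_t}}.
\]
Let $v\in\vartheta^t(b^i)$ be $K$-heavy at level $m$, and let $c$ be a letter of $v$. In the product $\vartheta^m(v_1)\cdots\vartheta^m(v_{|v|})$, replace one factor $\vartheta^m(c)$ by $\vartheta^m(c)\setminus\widetilde G_i$. The resulting set is contained in $\vartheta^{m+t}(b^i)\setminus\widetilde G_i$. By Lemma~\ref{LEM:weights}, its weight is at least $C^{-2\ell_t}\PP_{m,c}(G_i^c)Z(\vartheta^m(v))$. Therefore
\[
\PP_{m,c}(G_i^c)\leq KC^{2\ell_t}\,\PP_{m+t,b^i}(G_i^c)<\frac12.
\]
By the first paragraph, the letter $c$ determines $i$. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:count}]
Let $\mu_1,\dots,\mu_q$ be distinct ergodic equilibrium states and let $t\geq0$. Apply Lemma~\ref{LEM:heavy} with $K=K_t$, and choose a $K_t$-heavy word in each $\vartheta^t(b^i)$. These are $q$ pairwise disjoint words in $\mc I_t$. Thus $q\leq r_t$ for every $t$, which proves the first assertion.

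Now let $\vartheta$ be primitive, and suppose that $q=d\geq2$. Take $t$ as in the definition of primitivity. Apply Lemma~\ref{LEM:heavy} with $K=K_tC^{2\ell_t}$ and a fixed large $m$, and choose $K_t$-heavy words $v^i\in\vartheta^t(b^i)$. They are $d$ pairwise disjoint words over $d$ letters. So each $v^i$ is a power of a single letter $c_i$, and $\mc A=\{c_1,\dots,c_d\}$.

Put $\zeta(c)=L(c)^{-1}\log Z(\vartheta^m(c))$, and let $i$ be an index that minimises $\zeta(c_i)$. Every $v\in\vartheta^t(b^i)$ satisfies $L(v)=L(v^i)$. Hence, by Lemma~\ref{LEM:weights},
\[
\log Z(\vartheta^m(v))\geq\sum_{l=1}^{|v|}L(v_l)\zeta(v_l)-\ell_t\log C\geq L(v^i)\zeta(c_i)-\ell_t\log C\geq\log Z(\vartheta^m(v^i))-2\ell_t\log C.
\]
Thus every word in $\vartheta^t(b^i)$ is $K$-heavy at level $m$. Let $i'\neq i$. By primitivity, some word in $\vartheta^t(b^i)$ contains $c_{i'}$, and so it is not disjoint from $v^{i'}$. This contradicts Lemma~\ref{LEM:heavy}.
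\end{proof}

\section{Equilibrium states as limits of inflation words}\label{S:limits}

Theorem~\ref{THM:count} limits the number of ergodic equilibrium states but does not describe them. We know from \cite{gohlke,mitchell,gohlke-mitchell} that, under primitivity, inflation words account for all of the entropy. In this section, we show that they also account for all of the equilibrium states.

\subsection{Description of the equilibrium states}

We keep the notation of Section~\ref{SS:weights}, including the normalisation $P(\varphi)=0$. For each non-empty $z\in\mc L(Y)$, fix a point $y^z\in[z]$. For $m$ so large that $\pi(\mc I_m)$ does not contain the empty word, set
\[
e_z=\frac1{|z|}\sum_{i=0}^{|z|-1}\delta_{S^iy^z}\qquad\text{and}\qquad\mu_{m,a}=\sum_z\PP_{m,a}(\{z\})\,e_z.
\]
Up to an error $O(\lambda^{-m})$, the number $\mu_{m,a}([w])$ is the expected frequency of $w$ in a word drawn from $\PP_{m,a}$. In the case of measures of maximal entropy and well-defined lengths, $\PP_{m,a}$ is simply the uniform distribution on $\pi(\vartheta^m(a))$.

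\begin{theorem}\label{THM:limits}
Let $\vartheta$ be primitive and geometrically compatible, let $Y$ be admissible for $\vartheta$, and let $\varphi$ be a Bowen potential on $Y$ with $P(\varphi)=0$. Let $\mc E$ be the set of its equilibrium states.
\begin{enumerate}
\item For every $a\in\mc A$, we have $\lambda^{-m}\log Z(\vartheta^m(a))\to0$.
\item Every measure in $\mc E$ has full support in $Y$.
\item For every sequence of letters $(a_m)$, all accumulation points of $(\mu_{m,a_m})$ lie in $\mc E$. Conversely, every ergodic measure in $\mc E$ is the limit of such a sequence.
\item The equilibrium state is unique if and only if $\mu_{m,a}-\mu_{m,b}\to0$ for all $a,b\in\mc A$.
\item If $\mc E=\{\mu\}$, then for every continuous $f\colon Y\to\R$ and $\varepsilon>0$ there is $\gamma>0$ such that, for all $a\in\mc A$ and all large $m$,
\[
\PP_{m,a}\Big(\Big\{z:\Big|\int f\dd e_z-\int f\dd\mu\Big|\geq\varepsilon\Big\}\Big)\leq e^{-\gamma\lambda^m}.
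\]
\end{enumerate}
\end{theorem}

For measures of maximal entropy of the tiling flow of a recognisable random substitution, full support was proved in \cite{gohlke-mitchell}, and part (4) takes the place of the Markov chain criterion given there. Part (1) extends the coincidence of topological entropy and inflation word entropy from \cite{gohlke,mitchell,gohlke-mitchell}. For instance, applied to a constant potential, it shows that $h_{\operatorname{top}}(X_\vartheta)$ is the unique real number $\beta$ with
\[
\lim_{m\to\infty}\frac1{\lambda^m}\log\sum_{w\in\vartheta^m(a)}e^{-\beta|w|}=0,
\]
even when the words in $\vartheta^m(a)$ have different lengths.

\begin{example}
For both random substitutions in Example~\ref{EX:fib}, the unique measure of maximal entropy has full support. Its value on a cylinder $[w]$ is the limit of the average frequency of $w$ over the distinct words in $\vartheta^m(a)$.

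For the random period doubling substitution, this is explicit. The sets $\vartheta(a)$ and $\vartheta(b)$ are disjoint and the length is constant, so $\vartheta^m(ab)$ and $\vartheta^m(ba)$ are disjoint for all $m$. They also have the same cardinality. By induction, choosing $ab$ and $ba$ with probability $1/2$ each produces the uniform distribution on $\vartheta^m(a)$. So the frequency measure of \cite{gohlke-spindeler} for these probabilities is the only measure of maximal entropy.
\end{example}

\subsection{Proof of Theorem~\ref{THM:limits}}

Throughout the proof, $t$ is as in the definition of primitivity. The argument for part (1) adapts the one in \cite[Section 4]{mitchell}.

\begin{proof}[Proof of Theorem~\ref{THM:limits}]
(1) Let $Z_m^*=\max_aZ(\vartheta^m(a))$ and $T=\lfloor\kappa\lambda^m\rfloor$. For $N\geq4T$, every word in $\mc L^N(Y)$ is the image of a word of the form \eqref{EQ:parse} with $q\geq N/(2T)$. So Lemma~\ref{LEM:weights}(1) gives
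\[
\sum_{z\in\mc L^N(Y)}e^{\Phi(z)}\leq C\,Z(\mc L_{\leq T})^2\sum_{q\geq N/(2T)}(dCZ_m^*)^q.
\]
Since $P(\varphi)=0$, the right hand side cannot decay exponentially in $N$. Hence $Z_m^*\geq1/(dC)$.

Put $\zeta_m(a)=(\lambda^mL(a))^{-1}\log Z(\vartheta^m(a))$. By the last claim of Lemma~\ref{LEM:weights}, $\limsup_m\zeta_m(a)\leq0$. Also $Z(\vartheta^m(a))\geq\exp(-\kappa\lambda^m\|\varphi\|_\infty)$. So $\alpha=\liminf_m\min_a\zeta_m(a)$ lies in $(-\infty,0]$.

Given $b$ and $m$, choose $v\in\vartheta^t(b)$ containing a letter $a^*$ with $Z(\vartheta^m(a^*))=Z_m^*$. Since $L(v)=\lambda^tL(b)$, Lemma~\ref{LEM:weights}(2) gives
\[
\zeta_{m+t}(b)\geq\sum_{l=1}^{|v|}\frac{L(v_l)}{L(v)}\,\zeta_m(v_l)-o(1).
\]
In this convex combination, all the values $\zeta_m(v_l)$ are at least $\alpha-o(1)$. The value $\zeta_m(a^*)$ is at least $-o(1)$ and has coefficient at least $\theta=\kappa^{-1}\lambda^{-t}$. Therefore $\alpha\geq(1-\theta)\alpha$, and so $\alpha=0$.

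(2) It suffices to consider an ergodic $\mu\in\mc E$. Suppose that $\mu([w])=0$ for some $w\in\mc L(Y)$, and let $G$ be the factorial set of words that do not contain $w$. Almost every sequence has all its subwords in $G$. So Proposition~\ref{PROP:proportion} gives $\max_a\PP_{m,a}(G)\geq\eta$ for every $m$.

Write $w=\pi(u)$ with $u\in\mc L(X)$. Then $u$ occurs in an element of $\vartheta^i(a)$ for some $i$ and $a$. With $j=i+t$, it therefore occurs in an element of $\vartheta^j(c)$ for every letter $c$. Hence $\min_c\PP_{j,c}(G^c)>0$. Letting $k\to\infty$ in Proposition~\ref{PROP:amplify} gives a contradiction.

(3) We begin with a standard large deviation bound. Let $f$ be continuous and let $\beta>\max_{\nu\in\mc E}\int f\dd\nu$. For $\tau>0$, let $\nu_\tau$ be an equilibrium state of $\varphi+\tau f$. By upper semi-continuity of the entropy, all accumulation points of $\nu_\tau$ as $\tau\to0$ lie in $\mc E$. So we can fix $\tau>0$ with $\int f\dd\nu_\tau<\beta$, and then $P(\varphi+\tau f)\leq P(\varphi)+\tau\int f\dd\nu_\tau<\tau\beta$. Using $\Phi(z)\leq\varphi_{|z|}(y^z)+V$, we obtain
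\[
\sum_{\substack{z\in\mc L^N(Y)\\ \int f\dd e_z\geq\beta}}e^{\Phi(z)}\leq e^{V-\tau\beta N}\sum_{z\in\mc L^N(Y)}e^{(\varphi+\tau f)_N(y^z)}\leq e^{N(P(\varphi+\tau f)-\tau\beta)+o(N)},
\]
which decays exponentially in $N$. Now sum over $N\geq\kappa^{-1}\lambda^m-\rho$, divide by $Z(\vartheta^m(a))$, and use (1). This gives $\gamma>0$ such that, for all $a$ and all large $m$,
\begin{equation}\label{EQ:LD}
\PP_{m,a}\Big(\Big\{z:\int f\dd e_z\geq\beta\Big\}\Big)\leq e^{-\gamma\lambda^m}.
\end{equation}
Hence every accumulation point $\nu'$ of $(\mu_{m,a_m})$ satisfies $\int f\dd\nu'\leq\max_{\nu\in\mc E}\int f\dd\nu$ for all continuous $f$. Since $\mc E$ is compact and convex, the Hahn--Banach theorem gives $\nu'\in\mc E$.

Conversely, let $\mu\in\mc E$ be ergodic, and take $(b_m)$ from Proposition~\ref{PROP:represent}. If $z\in G_\mu(n,\varepsilon\lambda^m)$ and $1\leq|w|\leq n$, then $|e_z([w])-\mu([w])|\leq(\varepsilon\lambda^m+n)/|z|$. By \eqref{EQ:lengths}, it follows that $\mu_{m,b_m}([w])\to\mu([w])$ for every $w$. All accumulation points of $(\mu_{m,b_m})$ are invariant, so $\mu_{m,b_m}\to\mu$.

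(4) If $\mc E=\{\mu\}$, then $\mu_{m,a}\to\mu$ for every $a$, by the first half of (3). Conversely, if $\mu_{m,a}-\mu_{m,b}\to0$ for all $a$ and $b$, then any two ergodic measures in $\mc E$ coincide, by the second half of (3).

(5) Apply \eqref{EQ:LD} to $f$ and to $-f$, and decrease $\gamma$ slightly.
\end{proof}

\section{Coexistence of measures of maximal entropy}\label{S:coexistence}

Without primitivity, the bound $\#\mc A$ is attained by the deterministic substitution that maps each letter $a$ to $aa$. In the primitive case, the first geometrically compatible example with more than one measure of maximal entropy was given in \cite{gohlke-mitchell}. We now show that both bounds in Theorem~\ref{THM:count} are attained by primitive random substitutions on alphabets of every size $d\geq2$.

\begin{prop}\label{PROP:sharp}
For every $d\geq2$, there is a primitive constant length random substitution $\vartheta$ on $d$ letters such that $r(\vartheta)=d-1$ and $X_\vartheta$ has exactly $d-1$ ergodic measures of maximal entropy.
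\end{prop}

\begin{proof}
Let $r=d-1$, $\ell=r+2$ and $\mc A=\{a_1,\dots,a_r,c\}$. Define
\[
\vartheta\colon\begin{cases}a_i\mapsto\{a_i^\ell,\ a_i^{\ell-1}c\}&\text{for }1\leq i\leq r,\\ c\mapsto\{a_1a_2\cdots a_r\,cc\}.\end{cases}
\]
This has constant length $\ell$, and it is primitive with $t=2$. No word in $\mc I_1$ is a power of $c$, so $r(\vartheta)\leq r$. By Theorem~\ref{THM:count}, it remains to find $r$ distinct ergodic measures of maximal entropy.

Distinct letters have no realisation in common. By induction, $\vartheta^m(u)$ and $\vartheta^m(v)$ are disjoint whenever $u$ and $v$ are distinct words of equal length. Hence $A_m=\#\vartheta^m(a_i)$, which does not depend on $i$, and $B_m=\#\vartheta^m(c)$ satisfy
\[
A_{m+1}=A_m^{r+1}(A_m+B_m)\qquad\text{and}\qquad B_{m+1}=A_m^rB_m^2.
\]
For the ratio $q_m=B_m/A_m$, this gives $q_0=1$ and $q_{m+1}=q_m^2/(1+q_m)$.

A uniformly chosen word in $\vartheta^{m+1}(a_i)$ lies in $\vartheta^m(a_i^{\ell-1}c)$ with probability $q_m/(1+q_m)=q_m-q_{m+1}$, and otherwise it lies in $\vartheta^m(a_i^\ell)$. Conditionally on either case, each of its $\ell$ blocks is uniformly distributed among the level $m$ inflation words of its type. Let $f_m=\mu_{m,a_i}([a_i])$ be the expected frequency of $a_i$ in a uniformly chosen word of $\vartheta^m(a_i)$. Then $f_0=1$ and
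\[
f_{m+1}\geq\Big(1-\frac{q_m-q_{m+1}}\ell\Big)f_m\geq f_m-\frac{q_m-q_{m+1}}\ell.
\]
Summing over $m$ gives $f_m\geq1-1/\ell\geq2/3$ for all $m$.

By Theorem~\ref{THM:limits}(3), any accumulation point of $(\mu_{m,a_i})_m$ is a measure of maximal entropy, and it gives $[a_i]$ mass at least $2/3$. So it has an ergodic component $\mu_i$ of maximal entropy with $\mu_i([a_i])>1/2$. The cylinders $[a_1],\dots,[a_r]$ are disjoint, and hence $\mu_1,\dots,\mu_r$ are distinct.
\end{proof}

Geometric compatibility enters our proofs through \eqref{EQ:lengths} and the lower bound in Lemma~\ref{LEM:weights}(2), and both can fail for a general primitive random substitution. We do not know whether the number of ergodic measures of maximal entropy is always finite in that generality.

\begin{thebibliography}{99}

\bibitem{BKMS}
S.~Bezuglyi, J.~Kwiatkowski, K.~Medynets and B.~Solomyak, Finite rank Bratteli diagrams: structure of invariant measures, \emph{Trans. Amer. Math. Soc.} 365 (2013), 2637--2679.

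\bibitem{bowen}
R.~Bowen, Some systems with unique equilibrium states, \emph{Math. Systems Theory} 8 (1974), 193--202.

\bibitem{climenhaga-thompson}
V.~Climenhaga and D.~J. Thompson, Intrinsic ergodicity beyond specification: $\beta$-shifts, $S$-gap shifts, and their factors, \emph{Israel J. Math.} 192 (2012), 785--817.

\bibitem{FRS}
R.~Fokkink, D.~Rust and V.~Salo, Automorphism groups of random substitution subshifts, \emph{Indag. Math.} 35 (2024).

\bibitem{GRP}
F.~Garc\'ia-Ramos and R.~Pavlov, Extender sets and measures of maximal entropy for subshifts, \emph{J. Lond. Math. Soc.} 100 (2019), 1013--1033.

\bibitem{godreche-luck}
C.~Godr\`eche and J.~M. Luck, Quasiperiodicity and randomness in tilings of the plane, \emph{J. Stat. Phys.} 55 (1989), 1--28.

\bibitem{gohlke}
P.~Gohlke, Inflation word entropy for semi-compatible random substitutions, \emph{Monatsh. Math.} 192 (2020), 93--110.

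\bibitem{gohlke-mitchell}
P.~Gohlke and A.~Mitchell, A classification of intrinsic ergodicity for recognisable random substitution systems, arXiv:2411.06201.

\bibitem{MT-entropy}
P.~Gohlke, A.~Mitchell, D.~Rust and T.~Samuel, Measure theoretic entropy of random substitution subshifts, \emph{Ann. Henri Poincar\'e} 24 (2023), 277--323.

\bibitem{gohlke-spindeler}
P.~Gohlke and T.~Spindeler, Ergodic frequency measures for random substitutions, \emph{Studia Math.} 255 (2020), 265--301.

\bibitem{krieger}
W.~Krieger, On the uniqueness of the equilibrium state, \emph{Math. Systems Theory} 8 (1974), 97--104.

\bibitem{lind-marcus}
D.~Lind and B.~Marcus, \emph{An Introduction to Symbolic Dynamics and Coding}, Cambridge University Press, 1995.

\bibitem{mitchell}
A.~Mitchell, On word complexity and topological entropy of random substitution subshifts, arXiv:2305.04817.

\bibitem{rust-spindeler}
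D.~Rust and T.~Spindeler, Dynamical systems arising from random substitutions, \emph{Indag. Math.} 29 (2018), 1131--1155.

\bibitem{walters}
P.~Walters, \emph{An Introduction to Ergodic Theory}, Springer, 1982.

\end{thebibliography}

\end{document}
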